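# Synchronization in small-world networks of spiking neurons: Critical coupling and optimal rewiring

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine how the synchronization ratio $S$ of weakly noisy FitzHugh-Nagumo neurons depends on the rewiring probability $p$ of a small-world network with mean degree $Z$. An earlier moment closure [H. Hasegawa, Phys. Rev. E **72**, 056139 (2005)] indicated that rewiring may slightly increase $S$ for diffusive couplings. We prove a formula for this change, with no closure and with an error bound valid for all $p$ and all network sizes. The change is a gain from broken cycles minus a loss from degree heterogeneity, and both are of order $1/Z$. At rest and while a spike rises, weak coupling makes every rewiring harmful, and for large $Z$ there is a unique optimal rewiring probability, which is below 1. At strong coupling and large $Z$ the optimum tends to $p\approx0.707$ for every input. For sigmoid couplings, we prove that rewiring lowers $S$ at weak noise.

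## 1. INTRODUCTION

Small-world (SW) networks are made by rewiring each link of a ring lattice with probability $p$ [1]. Whether rewiring helps their units to synchronize has long been debated. Stability analyses have shown that shortcuts help [2] and that heterogeneous degrees hinder [3].

Hasegawa [4,5] posed the question for noisy FitzHugh-Nagumo (FN) neurons responding to a pulse. His dynamical mean-field approximation (DMA) keeps three correlations: on-site, linked and unlinked. From the DMA and simulations of 100 neurons, he found that rewiring lowers the synchronization ratio for sigmoid couplings and may slightly raise it for diffusive ones. He attributed the rise to heterogeneous local feedback rather than to the average distance.

Related work concerns stationary linear dynamics. The distance from synchrony is then a sum over Laplacian eigenvalues, and homogeneous degrees are favorable [6]. Added shortcuts were treated by perturbation theory in [7]. The closest result is that of Lizier *et al.* [8], who expanded this distance exactly in walks on a given network and showed that convergent walks hinder synchrony. Their dependence on $p$ is numerical. It shows an improvement from regular to random networks, for directed links with fixed in-degree.

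The spectra of SW networks are only partly known. Low Laplacian moments were computed for added shortcuts in [9]. Grabow *et al.* [10] replaced the Laplacian by an averaged one, and noted that this fails for large $p$. Meunier and O'Rourke [11] recently proved a semicircle law for the bulk of the adjacency spectrum. None of these gives the dependence of synchrony on $p$, because the outlying ring modes and the fluctuations of the bulk contribute at the same order.

Our aim is to obtain this dependence rigorously for the time-dependent model of [5]. To our knowledge, the resulting formula, the critical coupling and the optimum are new. Section 2 reduces the model to a spectral problem, Sec. 3 gives the results, and Sec. 4 compares the two types of coupling. The proofs for diffusive couplings are in the appendices.

## 2. Small-world networks of FN neurons

### 2.1 Model and synchronization ratio

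We consider $N$ neurons with diffusive couplings,

$$\dot x_i=F(x_i)-\omega y_i-K(Lx)_i+I(t)+\beta\xi_i(t),\qquad \dot y_i=\omega x_i-d\,y_i .\tag{1}$$

Here $F(x)=kx(x-a)(1-x)$ with $k,a>0$, $L$ is the graph Laplacian, and the $\xi_i$ are independent unit white noises. This is the model of [5] with the recovery variable rescaled, so that $\omega=\sqrt{bc}$ in the notation used there. We assume $0\le d<\omega$ and put $\alpha=ka$.

The input $I(t)$ is any piecewise constant function on $[0,T]$. At $t=0$ the network is in the stationary Gaussian state of the equations linearized at rest.

On a ring, node $i$ owns the links to $i+1,\dots,i+Z/2$, where $Z<N$ is even. Each link is independently rewired with probability $p$. Rewiring moves either its far end ($\nu=1$, as in [1]) or both ends ($\nu=2$) to uniformly chosen nodes. Multiple links add, and loops are ignored. We write

$$q=1-p,\qquad \kappa=KZ>0 .$$

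Let $E$ be the average over noise, $\langle\cdot\rangle$ the average over networks, and $X=N^{-1}\sum_i x_i$. Following [5], we define

$$\gamma=\Big\langle \frac1N\sum_iE(x_i-EX)^2\Big\rangle,\quad \rho=\langle E(X-EX)^2\rangle,\quad \chi=\frac{N\rho}{\gamma},\quad S=\frac{\chi-1}{N-1},\tag{2}$$

and $S_{max}=\max_{t\le T}S(t)$. Reference [5] centers at $\langle EX\rangle$. For diffusive couplings at fixed $N$, this changes $\gamma$ and $\rho$ by only $O(\beta^4)$.

The constants $C$, and those implied by $O(\cdot)$, depend only on the neuron parameters, $I$ and $T$.

### 2.2 Equations of motion

Let $\mu(t)$ be the voltage of one noiseless neuron starting at rest, and put $\Delta(t)=F'(\mu(t))+\alpha$. A linearized mode on which $KL$ has eigenvalue $\lambda$ has covariance $\beta^2\Sigma$, where

$$\dot\Sigma=\mathcal A\Sigma+\Sigma\mathcal A^{T}+\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad 
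\mathcal A=\begin{pmatrix}\Delta-\alpha-\lambda&-\omega\\ \omega&-d\end{pmatrix},\tag{3}$$

and $\Sigma(0)$ is the stationary solution for $\Delta=0$. Suppressing $t$, we put

$$g(\lambda)=\Sigma_{11},\qquad \Gamma(p)=\big\langle N^{-1}\,\mathrm{Tr}\,g(KL)\big\rangle .$$

**Theorem 1.** For small $\beta$, uniformly in $N,Z,K,p$ and $t\le T$, the nonlinear network (1) satisfies

$$1/\chi=\Gamma(p)/g(0)+O(\beta).\tag{4}$$

**Lemma 1.** There is a real function $m$ such that

$$g(\lambda)=\int_0^\infty e^{-\lambda r}m(r)\,dr,\qquad |m(r)|\le Ce^{-\alpha r},\qquad m(r)=\tfrac12+O(r).\tag{5}$$

Moreover, $C^{-1}\le(1+\lambda)g(\lambda)\le C$ for $\lambda\ge0$.

**Lemma 2.** We have $m>0$ at rest. We also have $m>0$ at time $t$ if, for some $D$,

$$0\le\Delta\le D-d\ \text{ on }[0,t],\qquad Dt\le\tfrac43,\qquad \omega t\le\tfrac45,\qquad d\le\omega/40 .\tag{6}$$

Take the parameters of [4,5]: $k=0.5$, $a=0.1$, $\omega^2=0.015$, $d=0.003$ and $I=0.1$. With $D=k(1+a)^2/3+d$, condition (6) holds for $t\le6.5$ as long as $0\le\mu\le11/15$.

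This window contains the firing time. Indeed, until $\mu$ reaches the threshold $1/2$ we have $0.0988-0.001125\,t^2\le\dot\mu\le0.15$, so it does so before $t=6$.

### 2.3 Summary of the method

The neuron and the ring enter only through two sequences,

$$g_n=\frac{(-\kappa)^ng^{(n)}(\kappa)}{n!}=\int_0^\infty m(r)\,e^{-\kappa r}\frac{(\kappa r)^n}{n!}\,dr,\qquad w_n=\frac ZN\,\mathrm{Tr}\,(A_0/Z)^n,\tag{7}$$

where $A_0$ is the adjacency matrix of the ring. By Eq. (5), $\sum_n n|g_n|<\infty$.

The number $w_n\in[0,1]$ is the probability that a random walk of $n-1$ steps on the ring ends at a neighbor of its starting point. Thus $w_1=0$, $w_2=1$, and $w_3$ is the clustering coefficient of the ring as defined in [5]. The DMA uses no cycles longer than triangles, whereas we keep all lengths.

## 3. RESULTS

### 3.1 Regular couplings

For $p=0$ we have $KL=\kappa(1-A_0/Z)$, so that exactly

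$$\Gamma(0)=g(\kappa)+\frac1Z\sum_{n\ge2}g_nw_n .\tag{8}$$

As $Z\to\infty$ with $Z/N\to0$, the rescaled steps become uniform on $[-1,1]$, and

$$w_n\to\frac1\pi\int_{-\infty}^{\infty}\Big(\frac{\sin u}{u}\Big)^ndu=\tfrac34,\ \tfrac23,\ \tfrac{115}{192},\ \tfrac{11}{20},\dots\qquad(n=3,4,5,6,\dots).\tag{9}$$

These limits decay as $n^{-1/2}$, so their sum diverges.

### 3.2 SW couplings

Our main result is the following.

**Theorem 2.** Define

$$\boxed{\ \Psi(p)=\sum_{n\ge3}g_nw_n\,(1-q^n)-\frac\nu2\,g_2\,(1-q^2).\ }\tag{10}$$

For all $N,Z,K,p$ and $t\le T$,

$$\Big|\,\Gamma(0)-\Gamma(p)-\frac{\Psi(p)}Z\Big|\le Cp\Big(\frac{\kappa^3}{Z^{3/2}}+\frac\kappa N\Big).\tag{11}$$

In Eq. (10), $1-q^n$ is the probability that a cycle of length $n$ is broken. The last term is proportional to the degree variance, which is $\nu Z(1-q^2)/2$ for large $N$.

By the *large-degree limit* we mean $Z\to\infty$, $Z/N\to0$ and $\beta Z\to0$ at fixed $\kappa$. Equations (4), (8) and (11) then give, uniformly in $p$ and $t$,

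$$Z\,\big[\chi(p)/\chi(0)-1\big]\to\Psi(p)/g(\kappa),\tag{12}$$

with $w_n$ given by Eq. (9). We use these values of $w_n$ in the next two theorems.

Forbidding loops and multiple links alters $O(pZ^2)$ links on average, and each changes $\Gamma$ by $O(K/N)$. Hence Eq. (12) also holds with that convention if $Z^2/N\to0$.

Let $\theta_\nu$ be the positive root of $\sum_{n\ge3}nw_n\theta^{n-2}=\nu$. Summing the series gives $\theta_1\approx0.293$ and $\theta_2\approx0.440$.

**Theorem 3.** Suppose that $m>0$, as in Lemma 2.

(a) There is a $p^*\in[0,1)$ such that $\Psi$ increases strictly on $[0,p^*]$ and decreases strictly on $[p^*,1]$. Every maximizer of $S(t)$ tends to $p^*$ in the large-degree limit.

(b) We have $p^*>0$ if and only if $\sum_{n\ge3}ng_nw_n>\nu g_2$. In that case $p^*$ is the unique solution of

$$\sum_{n\ge3}n\,g_nw_n\,(1-p^*)^{n-2}=\nu g_2 .\tag{13}$$

(c) At rest there is a critical coupling $\kappa_c\in(0,\infty)$ such that $p^*>0$ exactly when $\kappa>\kappa_c$. For $d=0$,

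$$\kappa_c=\frac{\alpha\theta_\nu}{1-\theta_\nu},\qquad p^*=\max\Big\{0,\ 1-\theta_\nu\Big(1+\frac\alpha\kappa\Big)\Big\}.\tag{14}$$

At strong coupling no assumption on the sign of $m$ is needed, and the optimum is independent of the neuron and the input.

**Theorem 4.** Take the large-degree limit, followed by $\kappa\to\infty$. Then for $p>0$,

$$Z\,\big[\chi(p)/\chi(1)-1\big]\to U(q)=\frac\nu2q^2-\sum_{n\ge3}w_nq^n .\tag{15}$$

Every maximizer over $p\in[0,1]$ of $S(t)$, or of $S_{max}$, tends to $1-\theta_\nu$. This is approximately $0.707$ for $\nu=1$ and $0.560$ for $\nu=2$.

The effect of rewiring also changes sign at fixed degree. Recall from Eq. (4) that at weak noise a larger $\Gamma$ means a smaller $S$.

**Theorem 5.** (a) Suppose $g''(0)>0$, which holds if $m>0$. There are $\kappa_0,C_0>0$, independent of $N,Z,p$, such that $\Gamma(p)>\Gamma(0)$ whenever $p>0$, $\kappa<\kappa_0$ and $N>C_0Z/\kappa$.

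(b) For $\nu=1$, $Z\ge4$, $p>0$ and $\kappa\ge1$,

$$\liminf_{N\to\infty}\frac{\Gamma(0)}{\Gamma(p)}\ge\frac{p\sqrt\kappa}{CZ}.$$

Part (b) rests on a bound $\Gamma(p)\le C/(\kappa p)$ for large $N$. The $1/p$ scaling was found for added shortcuts in [7]. We include a proof for rewiring to complete the reversal.

## 4. CONCLUSION AND DISCUSSION

For sigmoid couplings, replace $-K(Lx)_i$ by $J\sum_jc_{ij}G(x_j)$. Here $c_{ij}$ is the adjacency matrix, $G$ is a logistic function and $J\ne0$. Start from a common state plus $\beta$ times a Gaussian vector.

**Proposition.** Fix $N$, $d>0$ and $p>0$. At all but finitely many $t\in(0,T]$, $\chi(p)\to0$ as $\beta\to0$, while $\chi(0)$ has a positive limit.

*Proof.* With positive probability, two nodes have degrees $k_i\neq k_j$. On an interval of constant input, the noiseless solution is analytic. Its spatial voltage variance therefore has finitely many zeros there, unless it vanishes identically.

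In the latter case all voltages equal some $x$, and

$$J(k_i-k_j)G(x)=\omega(y_i-y_j)\propto e^{-dt}.$$

If the input is held constant, analyticity extends this identity to all later times. That is impossible: the equations are dissipative, so $x$ stays bounded and $G(x)$ stays away from zero.

Hence $\gamma$ has a positive limit, while $\rho\to0$. On the ring the noiseless solution is synchronous, so $\gamma/\beta^2$ and $\rho/\beta^2$ tend to the positive variances of the linearized system. ∎

The feedback term $-Kk_ix_i$ emphasized in [5] removes this noise-independent spread by preserving the synchronous solution. It does not produce the gain. For $m>0$, degree heterogeneity enters Eq. (10) only as a loss, and the whole gain comes from broken cycles.

Replacing $L$ by its average, in the spirit of [10], amounts to putting $\nu=-2$ in Eq. (10). For $m>0$ this wrongly predicts a monotone gain at every coupling.

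Our conclusions for weak noise are as follows.

(1) For diffusive couplings, the effect of rewiring depends on $KZ$. It is harmful at weak coupling, at rest and on the rising phase of a spike, and beneficial at strong coupling. The increase in [5] was observed for $KZ\ge4\alpha$, far above the scale $\kappa_c\approx0.41\alpha$ of Eq. (14).

(2) For large $Z$, in the regimes of Theorems 3 and 4, the fully random network is never optimal. The maximum is shallow: at strong coupling, $\chi(p^*)/\chi(1)-1$ is about $0.017/Z$ for $\nu=1$ and $0.09/Z$ for $\nu=2$.

(3) The change in $\Gamma$ is $O(p)$ at fixed $\kappa$, uniformly in $N$. The few shortcuts that collapse the average distance thus have a negligible effect, as argued in [5].

(4) For sigmoid couplings, rewiring lowers $S$ at every coupling strength.

Two limitations remain. The optimum is located only for large $Z$. Also, Theorem 3 needs $m>0$, which we have proved only at rest and under condition (6). The peak times reported in [5] lie $5.96$ to $7.16$ time units after onset, partly beyond that window. Theorems 1, 2, 4 and 5(b) hold at all times.

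## APPENDIX A: Derivation of Eq. (4)

Fix a network and write $\|v\|^2=N^{-1}\sum_iv_i^2$. Let $\beta u$ be the voltage part of the solution linearized about $\mu$. Its covariance is $\beta^2g(KL)$, so each $u_i$ is Gaussian with bounded variance.

Put $v=x-\mu-\beta u$, and let $\tilde v$ be the corresponding remainder of $y$. With $\ell=\max F'$, the cubic satisfies

$$[F(s+v)-F(s)]v\le\ell v^2-kv^4/4 .$$

Since $L\succeq0$ and the terms in $\omega$ cancel,

$$\tfrac12\tfrac d{dt}\big(\|v\|^2+\|\tilde v\|^2\big)+\tfrac k4\|v^2\|^2\le(\ell+\tfrac12)\|v\|^2+\tfrac12\|F(\mu+\beta u)-F(\mu)-\beta F'(\mu)u\|^2 .$$

The last term has mean $O(\beta^4)$. Gronwall's inequality gives $E\|v\|^2+\int_0^tE\|v^2\|^2ds\le C\beta^4$. Therefore

$$\gamma=\beta^2\Gamma+O(\beta^3),\qquad \int_0^tE\|F'(x)-F'(\mu)\|^2ds\le C\beta^2 .\tag{A1}$$

For $\rho$ we need an extra factor $1/N$. The gradient $(\eta,\tilde\eta)$ of $NX(t)$ with respect to the state at time $s$ solves

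$$-\dot\eta=(F'(x)-KL)\eta+\omega\tilde\eta,\qquad-\dot{\tilde\eta}=-\omega\eta-d\tilde\eta,\qquad(\eta,\tilde\eta)(t)=(\mathbf 1,0).$$

For the linearized system, $F'(\mu)$ replaces $F'(x)$. The solution $(\eta^0,\tilde\eta^0)$ is then bounded and spatially constant, because $L\mathbf 1=0$. The difference of the two solutions is forced by $[F'(x)-F'(\mu)]\eta^0$. The same energy estimate and Eq. (A1) give

$$E\|\eta-\eta^0\|^2+E\|\tilde\eta-\tilde\eta^0\|^2\le C\beta^2 .$$

The Gaussian Poincaré inequality [12] bounds the variance of a function of standard Gaussian noise by the mean squared norm of its gradient. Apply it to $\bar v=N^{-1}\sum_iv_i$, as a function of the noise and the initial state, whose covariance has norm $O(\beta^2)$. This gives $N\,\mathrm{Var}\,\bar v\le C\beta^4$.

Since $N\,\mathrm{Var}\,\bar u=g(0)$, we get $N\rho=\beta^2g(0)+O(\beta^3)$. Together with Eq. (A1), this proves Eq. (4). ∎

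## APPENDIX B: Proofs of Lemmas 1 and 2

Put $z=\lambda+\alpha+d$ and $\epsilon=d/\omega$. Solving Eq. (3) at rest gives

$$2\Sigma_{11}(0)=\frac1z\Big[1+\frac{d^2}{dz+\omega^2-d^2}\Big],\qquad 2\Sigma_{12}(0)=\frac{d\omega}{z(dz+\omega^2-d^2)} .$$

These are the Laplace transforms in $z$ of $1+\epsilon^2\varsigma(r)$ and $\epsilon\varsigma(r)$, where

$$\varsigma(r)=\frac{1-e^{-(\omega^2-d^2)r/d}}{1-\epsilon^2},$$

and $\varsigma=0$ if $d=0$.

Let $(\phi,\psi)$ be the first row of the propagator of $\mathcal A$ from $t-\tau$ to $t$. Below, $\Delta$ stands for $\Delta(t-\tau)$. Variation of constants gives

$$g=\Sigma_{11}(0)+2\int_0^t\Delta\,\big[\phi^2\Sigma_{11}(0)+\phi\psi\,\Sigma_{12}(0)\big]d\tau,$$

$$\phi'=(\Delta+d-z)\phi+\omega\psi,\qquad\psi'=-\omega\phi-d\psi .$$

Expand $\phi$ and $\psi$ in powers of $\omega$. Each term is an integral over histories on $[0,\tau]$ that start in state $x$ and switch $n$ times between states $x$ and $y$. A history spending time $r$ in state $x$ has weight

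$$(-1)^{\lceil n/2\rceil}\omega^n\exp\Big[\int_{\text{state }x}(\Delta+d)-d(\tau-r)\Big]e^{-zr}.$$

Even $n$ contribute to $\phi$ and odd $n$ to $\psi$. The switching times fill a volume $\tau^n/n!$. Thus $\phi$ and $\psi$ are Laplace transforms of signed measures $\hat\phi,\hat\psi$ on $[0,\tau]$ with bounded total variation.

It follows that $m=\frac12e^{-(\alpha+d)r}M(r)$, where

$$M=1+\epsilon^2\varsigma+2\int_0^t\Delta\,\big[\hat\phi*\hat\phi*(1+\epsilon^2\varsigma)+\epsilon\,\hat\phi*\hat\psi*\varsigma\big]d\tau .\tag{B1}$$

This function is bounded. A history that spends at most $r$ in state $x$ either has $\tau\le r$ or first switches before time $r$. Hence $M=1+O(r)$, which proves Eq. (5).

The two-sided bound on $g$ follows because $g$ is positive and continuous and $\lambda g\to1/2$, uniformly in $t$. This proves Lemma 1. At rest, $M=1+\epsilon^2\varsigma>0$.

Now assume condition (6). Put $r=2h$, $H=\min(h,t)$ and $\mathcal E=\exp[2\int_0^H(\Delta+d)d\tau]$. A pair of histories contributing to $M(2h)$ spends at most $2h$ in state $x$. Its exponential factor is therefore at most

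$$\mathcal E\exp\big[2D\min\{(\tau-h)_+,h\}\big]\le\mathcal Ee^{Dt}.$$

We bound the parts of Eq. (B1) separately.

*Terms without $\varsigma$, for $\tau\le h$.* All pairs contribute, and their sum is $\phi^2$ at $z=0$. The ratio $s=-\psi/\phi$ obeys $s'=\omega(1+s^2)-(\Delta+2d)s$, so $0\le s\le\tan\omega\tau$. Since $\phi'/\phi=\Delta+d-\omega s$, we get $\phi\ge\cos(\omega\tau)\exp\int_0^\tau\Delta$. Hence

$$1+2\int_0^H\Delta\phi^2d\tau\ge\cos^2(\omega t)\,e^{-2dt}\,\mathcal E>0.46\,\mathcal E .$$

*Terms without $\varsigma$, for $\tau>h$.* The negative pairs have $2,6,10,\dots$ switches in total. Those with two switches fill a volume $(2h-\tau)_+^2$. Since $(1-u)^2e^{8u/3}<1.1$ on $[0,1]$, they contribute at most

$$2.2\,D\omega^2h^2(t-h)\,\mathcal E\le\tfrac{8.8}{27}\,Dt\,(\omega t)^2\,\mathcal E<0.28\,\mathcal E$$

in absolute value. For the remaining pairs, $\sum_{n=6,10,\dots}(2\omega\tau)^n/(2\,n!)\le(\omega\tau)^6/22$. They contribute at most

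$$\tfrac{2}{154}\,Dt\,e^{Dt}(\omega t)^6\,\mathcal E<0.02\,\mathcal E .$$

*Terms with $\varsigma$.* Those under the integral contribute at most

$$\frac{2De^{Dt}\mathcal E}{1-\epsilon^2}\int_0^t\big(\epsilon^2\cosh^2\omega\tau+\epsilon\cosh\omega\tau\sinh\omega\tau\big)d\tau<0.14\,\mathcal E .$$

Thus $M>(0.46-0.44)\mathcal E>0$, which proves Lemma 2. ∎

## APPENDIX C: Derivation of Eq. (11)

Put $f(x)=g(\kappa(1-x))$ for $x\le1$, whose Taylor coefficients at $0$ are the $g_n$. Write

$$1-L/Z=P+W,\qquad P=\langle1-L/Z\rangle .$$

The Laplacian is a sum $L=\sum_eB_e$ of $NZ/2$ independent terms. A link $ij$ contributes $(e_i-e_j)(e_i-e_j)^T$, so $B_e^2=2B_e$. Let $b_e$ be the value of $B_e$ on the ring, and $\bar b_e$ its mean when rewired.

**The mean.** For both values of $\nu$, $\sum_e\bar b_e=Z(1-\mathbf{11}^T/N)$. Hence $P=qA_0/Z+p\mathbf{11}^T/N$. This differs from $qA_0/Z$ only in that the eigenvalue $q$ on $\mathbf 1$ becomes $1$. Therefore

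$$N^{-1}\mathrm{Tr}f(P)=g(\kappa)+\frac1Z\sum_{n\ge2}g_nw_nq^n+O(p\kappa/N).\tag{C1}$$

**Moments of $W$.** Put $Y_e=B_e-\langle B_e\rangle$, so that $W=-Z^{-1}\sum_eY_e$. We have $\mathrm{Tr}\,b_e^2=4$ and $\langle\mathrm{Tr}B_e^2\rangle=4(1-p/N)$. Both $\mathrm{Tr}\,b_e\bar b_e$ and $\mathrm{Tr}\,\bar b_e^2$ equal $2-\nu+O(1/N)$, since each counts the ends that stay fixed. Thus

$$N^{-1}\langle\mathrm{Tr}W^2\rangle=\Big(1+\frac\nu2\Big)\frac{1-q^2}Z+O\Big(\frac p{NZ}\Big).\tag{C2}$$

Next, $\langle Y_e^2\rangle\preceq\langle(B_e-b_e)^2\rangle\preceq4p(b_e+\bar b_e)$. Summing over $e$ gives

$$V:=\langle W^2\rangle\preceq12p/Z .$$

In $\langle\mathrm{Tr}W^4\rangle$, only terms in which every link is repeated survive. Use $\mathrm{Tr}(YY'YY')\le\mathrm{Tr}(Y^2Y'^2)$ and the fact that $Y_e$ has operator norm at most 2. Then

$$\langle\mathrm{Tr}W^4\rangle\le4Z^{-2}\,\mathrm{Tr}V+3\,\mathrm{Tr}V^2\le N\big(48pZ^{-3}+432p^2Z^{-2}\big).\tag{C3}$$

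**The remainder.** Let $R=f-g_0-g_1x-g_2x^2$. Since $\langle W\rangle=0$,

$$\langle\mathrm{Tr}f(P+W)\rangle=\mathrm{Tr}f(P)+g_2\langle\mathrm{Tr}W^2\rangle+\langle\mathrm{Tr}R(P+W)-\mathrm{Tr}R(P)\rangle .\tag{C4}$$

By Eq. (5), $|R''(x)|\le C\kappa^3|x|$ for $x\le1$. For $0\le s\le1$, the matrix $P_s=P+sW$ has eigenvalues $x_i\le1$. In its eigenbasis, the Daleckii-Krein formula [13] gives

$$\Big|\frac{d^2}{ds^2}\mathrm{Tr}R(P_s)\Big|=\Big|\sum_{ij}\frac{R'(x_i)-R'(x_j)}{x_i-x_j}W_{ij}^2\Big|\le C\kappa^3\,\mathrm{Tr}\big(|P_s|W^2\big),$$

where the quotient means $R''(x_i)$ if $x_i=x_j$.

On symmetric matrices, the absolute value is 1-Lipschitz in the Hilbert-Schmidt norm [13]. The Cauchy-Schwarz inequality therefore yields

$$\langle\mathrm{Tr}(|P_s|W^2)\rangle\le\mathrm{Tr}(|P|V)+\big(\mathrm{Tr}V\,\langle\mathrm{Tr}W^4\rangle\big)^{1/2}\le(24+76)\,NpZ^{-3/2}.$$

Here we used Eq. (C3) and $\mathrm{Tr}|P|\le Z^{-1}(N\,\mathrm{Tr}A_0^2)^{1/2}+1\le2NZ^{-1/2}$.

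The first derivative at $s=0$ is linear in $W$ and has mean zero. The last term of Eq. (C4) is thus $O(Np\kappa^3Z^{-3/2})$. Insert Eqs. (C1) and (C2), note that $g_2=O(\kappa)$, and subtract Eq. (8). This proves Eq. (11). ∎

## APPENDIX D: Proofs of Theorems 3–5

**Theorem 3.** If $m>0$, every $g_n$ is positive. We have

$$\Psi'(p)=q\Big[\sum_{n\ge3}ng_nw_nq^{n-2}-\nu g_2\Big].$$

The bracket increases strictly with $q$ and is negative at $q=0$. With the uniform convergence in Eq. (12), this proves (a) and (b).

For (c) we use the variation-diminishing argument of total positivity [14]. The condition in (b) reads

$$\int_0^\infty m(u/\kappa)\,\vartheta(u)\,du>0,\qquad \vartheta(u)=e^{-u}\Big[\sum_{n\ge3}\frac{w_nu^n}{(n-1)!}-\frac\nu2u^2\Big].$$

The function $\vartheta$ changes sign once, from negative to positive, at some $u_0$.

At rest, $M$ is concave and nondecreasing, with $M(0)=1$ and $M'(0)=d$. Hence $(rm'/m)'\le-\alpha$. For $\kappa'>\kappa$, the ratio $m(u/\kappa')/m(u/\kappa)$ therefore increases strictly in $u$. Comparing it with its value at $u_0$ shows that the integral is positive at $\kappa'$ if it is nonnegative at $\kappa$.

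The condition fails for small $\kappa$, because $g_2$ is of order $\kappa^2$ while $\sum_{n\ge3}ng_n=O(\kappa^3)$. It holds for large $\kappa$, because $g_3/g_2\to1$ and $3w_3>2$. So $\kappa_c$ exists.

For $d=0$ we have $g=1/[2(\alpha+\lambda)]$ and $g_n=g(\kappa)[\kappa/(\kappa+\alpha)]^n$, which gives Eq. (14). ∎

**Theorem 4.** By Eq. (5), as $\kappa\to\infty$,

$$2\kappa f(x)=\int_0^\infty2m(u/\kappa)e^{-(1-x)u}du\to\frac1{1-x},$$

locally uniformly in $\mathrm{Re}\,x<1$ and uniformly in $t$. Also $2\kappa g_n\to1$ boundedly. Equation (12) then gives Eq. (15), uniformly in $t$ and in $q\le q_1$, for any $q_1<1$. The function $U$ has a unique maximum, at $\theta_\nu$, and $U(\theta_\nu)>0$.

It remains to exclude $q$ near 1. Let $\sigma$ be the weak limit of the probability measures $(Z/N)\sum_ix_i^2\delta_{x_i}$, where the $x_i$ are the eigenvalues of $A_0/Z$. Its $n$th moment is $w_{n+2}$. With $h(x)=2\kappa R(x)/x^2$,

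$$2\kappa[\Psi(1)-\Psi(p)]=q^2\Big[\int h(qx)\,d\sigma(x)-\nu\kappa g_2\Big].\tag{D1}$$

On each interval $[-1,x_1]$ with $x_1<1$, $h\to x/(1-x)$ uniformly. On $[x_1,1]$, Lemma 1 gives $2\kappa f\ge2\kappa/\{C[1+\kappa(1-x_1)]\}$, which is arbitrarily large for $x_1$ near 1 and $\kappa$ large. Hence, for every $\Lambda>0$,

$$h(x)\ge\min\{x/(1-x),\Lambda\}-o(1)\quad\text{uniformly on }[-1,1].$$

Since $\sum_nw_n=\infty$, we have $\int x(1-x)^{-1}d\sigma=\infty$. We can therefore fix $\Lambda$ and $q_1$ so that the integral in Eq. (D1) exceeds 2 for all $q\ge q_1$ and large $\kappa$. As $\nu\kappa g_2\to\nu/2\le1$, these values of $q$ have $\Psi(p)<\Psi(1)$.

All estimates are uniform in $t$, so they pass to the maximum over $t$. ∎

**Theorem 5.** (a) We use $g_2=\kappa^2g''(0)/2+O(\kappa^3)$ and $\sum_{n\ge3}n|g_n|=O(\kappa^3)$, together with $1-q^2\ge p$ and $1-q^n\le np$. Equation (11) gives

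$$Z[\Gamma(p)-\Gamma(0)]\ge p\,\big[\kappa^2g''(0)/4-C\kappa^3-C\kappa Z/N\big],$$

which proves the claim.

(b) On the ring, a mode with wave number $\varphi$ has $\lambda\le\kappa Z^2\varphi^2/8$. The modes with $|\varphi|\le1/(Z\sqrt\kappa)$ give $\liminf_N\Gamma(0)\ge1/(CZ\sqrt\kappa)$.

For $p>0$ we use the random-path method [15]. For any flow $j$ on the links, with net outflow $\partial j$, the variational formula for the resolvent gives

$$[(1+KL)^{-1}]_{oo}\le|e_o-\partial j|^2+|j|^2/K .$$

Let $Y$ be a path of $n$ steps from node $o$ that always takes a uniformly chosen link owned by its current node. Let $j$ be its mean flow, and $Y'$ an independent copy on the same network. Then

$$\langle|e_o-\partial j|^2\rangle=\Pr(Y_n=Y_n'),\qquad\langle|j|^2\rangle=\frac2Z\sum_{s,s'<n}\Pr(Y_s=Y'_{s'}).$$

Reveal $Y$ first and then $Y'$. As $N\to\infty$ at fixed $n$, with probability $1-o(1)$ every newly revealed rewired link lands at ring distance more than $nZ$ from all visited nodes. Both paths are then self-avoiding, and $Y'$ leaves $Y$ for good once it takes a rewired link not used by $Y$.

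Since each node owns at least two links, this happens at each step with probability at least $p/2$. Hence $\sum_s\Pr(Y_s=Y'_{s'})\le(1-p/2)^{s'}+o(1)$. Letting $N\to\infty$ and then $n\to\infty$ gives

$$\limsup_{N\to\infty}\big\langle[(1+KL)^{-1}]_{oo}\big\rangle\le\frac4{\kappa p}.$$

By Lemma 1, $\limsup_N\Gamma(p)\le C/(\kappa p)$, which completes the proof. ∎
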